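\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Capacity-Achieving Streaming Erasure Codes\\ with Small Fields and Short Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study streaming codes with decoding delay $T$ over a channel that, in each window of $T+1$ packets, erases either a burst of length at most $B$ or at most $N$ arbitrary packets. The capacity is known. The best codes that achieve it for all parameters send $T+B-N+1$ symbols per packet over a field with at least $T^2$ elements.

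We first construct, for all $N\le B\le T$, explicit capacity-achieving convolutional codes with the same packet length over every field with at least $T$ elements. We then show that a periodically time-varying code can use the binary field, again with the same packet length, whenever $T-B$ exceeds a constant multiple of $\log T$.

More generally, when $B/T$ is bounded away from one, a binary code with $k$ source bits and $n$ channel bits per packet exists as soon as $k/n$ is at most the capacity and $n$ exceeds a constant multiple of $\log T$. The order of this threshold cannot be improved in general. Our results determine the smallest packet size of a capacity-achieving code exactly for almost all parameters.
\end{abstract}

\section{Introduction}
Interactive audio and video leave little time for retransmission. A streaming code protects such traffic by encoding source packets as they arrive, so that each can be reconstructed at most $T$ slots later. Badr, Khisti, Tan and Apostolopoulos~\cite{bkta} modelled the losses by a deterministic channel that introduces, in each window of $T+1$ slots, either a burst of at most $B$ erasures or at most $N$ arbitrary erasures. Every achievable rate $R$ satisfies $\frac{R}{1-R}B+N\le T+1$, and their main theorem gives codes, called MiDAS codes, for which the left side is at least $T$. Their analysis allows arbitrarily large fields and packets. The remaining unit of delay was removed in~\cite{fong,kk}, so the capacity is known. This paper asks how small the field and the packets of a capacity-achieving code can be.

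The two quantities must be considered together, because a code over $\F_{2^r}$ is also a binary code with packets $r$ times longer. The usual packet length is $T+B-N+1$ symbols. At this length, the smallest field previously known to suffice for all parameters has at least $T^2$ elements. Our first construction works over every field with at least $T$ elements. Earlier general codes apply a block code separately to each diagonal of the packet stream, and rely on a coefficient outside a subfield to correct isolated erasures. We couple neighbouring diagonals, which lets us replace that coefficient by a matrix that has no eigenvalue in the field.

Linear field size is the limit of diagonal embedding, since the case $N=B$ then requires an MDS code of length $T+1$. It is not the limit of streaming codes. Our second construction starts block codewords at sparse times, gives them symbols of different sizes, and passes the source through a short buffer. It achieves capacity over the binary field unless $T-B=O(\log T)$. A packet then has $T+B-N+1$ bits, against $\Theta(T\log T)$ bits for the earlier general codes. The construction also covers much shorter packets, and we give a lower bound that matches it in order when $B$ is close to $N$ and $B/T$ is bounded away from one.

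Among related works, optimal codes for bursts alone are due to Martinian and Sundberg~\cite{ms} and Martinian and Trott~\cite{mt}, and can be made binary~\cite{ht}. A fuller account of MiDAS codes is in~\cite{layered}. The first capacity-achieving codes~\cite{fong,kk} use fields of exponential size. Quadratic size was obtained by Krishnan, Shukla and Kumar~\cite{ksk}, and explicitly by Domanovitz, Fong and Khisti~\cite{dfk} and by Vajha, Ramkumar, Krishnan and Kumar~\cite{vrkk}. The last of these uses $\F_{q^2}$ with $q\ge T$ and is the best general result known to us. Linear field size was known for special parameters~\cite{ksk,simple,sde}, such as $B=N+1$ or $\gcd(B,T-N+1)\ge N$, and at rates below capacity~\cite{near}. We take from these papers the combination of an MDS layer with a layer that repeats urgent symbols after $T$ slots, and the subfield argument of~\cite{ksk,dfk,vrkk}. Our second construction is related to the intrasession codes of Leong and Ho~\cite{leong}, which also share packets among independent, overlapping codewords.

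Section~\ref{sec:model} gives the model and Section~\ref{sec:prelim} describes the component codes. Section~\ref{sec:linear} presents the codes of linear field size. Section~\ref{sec:short} presents the time-varying codes and the lower bound.

\section{System Model}\label{sec:model}
Fix integers $1\le N\le B\le T$. All intervals are intervals of integers. A set of erased slots is \emph{admissible} if its intersection with every window of $T+1$ slots either has at most $N$ elements or is contained in $B$ consecutive slots.\footnote{This is Channel I of~\cite{bkta}, except that we also allow subsets of a burst. Doing so only strengthens the achievability results. Our lower bound uses only patterns with at most $N$ erasures per window.}

At time $t\ge0$ the encoder receives $\bs[t]\in\cS$ and sends $\bx[t]=f_t(\bs[0],\dots,\bs[t])\in\cX$. Both alphabets are finite with at least two elements, and the rate is $R=\log|\cS|/\log|\cX|$. The code is \emph{feasible} if, under every admissible erasure set, each $\bs[t]$ is determined by the channel output up to time $t+T$.

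An \emph{$(n,k)$ code over $\F_q$} is a linear code with $\cS=\F_q^k$ and $\cX=\F_q^n$. For such codes, packets with negative time index are zero and are known to the decoder. We write $s_j[t]$, $0\le j<k$, for the components of $\bs[t]$. Throughout the paper,
\begin{equation}
k_0=T-N+1,\qquad n_0=T+B-N+1,\qquad m=B-N+1,\qquad v=T-B.
\end{equation}
Note that $k_0=m+v$ and $n_0=T+m=k_0+B$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Diagonal Embedding}\label{sec:de}
Diagonal embedding~\cite{mt} starts a codeword of a systematic block code at every time $d$ and sends its $j$-th symbol at time $d+j$. When $N=B$, apply this to an MDS code of length $T+1$ and dimension $k_0$, which exists over $\F_q$ for $q\ge T$~\cite[Ch.~11]{mws}. Each codeword suffers at most $N$ erasures and ends $T$ slots after it starts. The result is a feasible $(n_0,k_0)$ code.

Conversely, for $N=B$ a block code with these parameters must be MDS. If $2\le N\le T-1$, this forces $q>\max(N,k_0)\ge(T+1)/2$~\cite[Ch.~11]{mws}.

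\subsection{Nested Polynomial Codes}
When $N<B$ we use two nested codes that are compatible with time shifts. The \emph{support} of a polynomial is the set of exponents with nonzero coefficient, and its \emph{weight} is the size of the support.

\begin{lemma}\label{lem:nested}
Let $N<B$ and let $\K$ be a finite field with $|\K|\ge T-1$. There are monic $G,H\in\K[X]$ with $\deg G=N-1$, $\deg H=B$, $G\mid H$ and $H(0)\ne0$ that have the following properties over every finite extension of $\K$.
\begin{enumerate}
\item[P1.] Every nonzero multiple of $G$ of degree less than $T$ has weight at least $N$.
\item[P2.] Every nonzero multiple of $H$ of degree less than $T$ has weight at least $N+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:nested}, which uses the classical pseudocyclic MDS codes~\cite{ks}.
\end{proof}

Fix such $G$ and $H$, and a finite field $\F\supseteq\K$. Let $\cM$ be the space of multiples of $G$ in $\F[X]$ of degree less than $T$. Since $G(0)\neq0$, an element of $\cM$ is determined by its first $k_0$ coefficients, and these are arbitrary. For $0\le e\le v$, let $\cM_e\subseteq\cM$ be the $e$-dimensional subspace of multiples of $X^{k_0-e}$.

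For a polynomial $c$, let $Q_\ell(c)$ be the coefficient of $X^\ell$ in the quotient when $c$ is divided by $H$ with remainder. Thus $Q_\ell(c)=0$ if $\deg c<B+\ell$. In particular $Q_\ell$ vanishes on $\cM$ for $\ell\ge v$.

\begin{lemma}\label{lem:Q}
The functionals $Q_\ell$ have the following properties.
\begin{enumerate}
\item[(a)] $Q_i(X^iw)=Q_0(w)$ for every polynomial $w$ and every $i\ge0$.
\item[(b)] If $c\in\cM$ is divisible by $X^m$ and $Q_0(c)=\dots=Q_{m-1}(c)=0$, then $H\mid c$.
\item[(c)] There are functionals $P_0,\dots,P_{m-1}$, with each $P_\ell$ equal to $Q_\ell$ or to $Q_\ell+Q_j$ for some $j<\ell$, such that the following holds. For each $0\le\ell<m$, with $e=\min(v,m-\ell)$, the functionals $P_\ell,\dots,P_{\ell+e-1}$ are linearly independent on $\cM_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:Q}, where the $P_\ell$ are obtained by an explicit greedy rule.
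\end{proof}

The triangular form of the $P_\ell$ gives, for $0\le\ell\le m$,
\begin{equation}\label{eq:tri}
P_0(c)=\dots=P_{\ell-1}(c)=0\quad\Longrightarrow\quad Q_0(c)=\dots=Q_{\ell-1}(c)=0 .
\end{equation}
If $\ell<m$, the same hypothesis therefore gives $P_\ell(c)=Q_\ell(c)$.

\section{Linear Field Size: Code Construction}\label{sec:linear}
We first recall the capacity.

\begin{thm}[Upper bound~\cite{bkta,layered}; achievability~\cite{fong,kk}]\label{thm:cap}
The largest rate of a feasible code is $C=k_0/n_0$. This is the rate at which $\frac{R}{1-R}B+N=T+1$.
\end{thm}

Our first result achieves this rate over a field of linear size.

\begin{thm}\label{thm:linear}
For all $1\le N\le B\le T$ and every prime power $q\ge T$, there is an explicit feasible $(n_0,k_0)$ code over $\F_q$. It is systematic and time-invariant, with memory at most $n_0-1$. If $N<B$, then $q\ge T-1$ suffices.
\end{thm}

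\begin{remark}
The code of~\cite{vrkk} has the same $(n_0,k_0)$ and uses $\F_{q^2}$ with $q\ge T$. With symbols of one byte, that result covers all $(N,B)$ for $T\le16$, while Theorem~\ref{thm:linear} covers all $(N,B)$ for $T\le256$.
\end{remark}

The case $N=B$ was treated in Section~\ref{sec:de}. For the rest of this section let $N<B$, so that $m\ge2$.

\subsection{Code Construction}\label{sec:constr}
We describe the code over a field $\F\supseteq\K$, since Section~\ref{sec:short} needs this generality. Let $\bs[t]\in\F^{k_0}$, and fix a matrix $A\in\F^{m\times m}$.
\begin{enumerate}
\item \textbf{First Layer}: For each $d\in\Z$, let $c^{(d)}=\sum_{j<T}c^{(d)}_jX^j$ be the element of $\cM$ with
\[
c^{(d)}_j=s_j[d+j],\qquad 0\le j<k_0 .
\]
The coefficient $c^{(d)}_j$ is sent at time $d+j$, for $0\le j<T$.
\item \textbf{Urgent Symbols}: Let $\bu[t]=(s_0[t],\dots,s_{m-1}[t])\in\F^m$, viewed as a column vector. Its components lie on $m$ different diagonals.
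\item \textbf{Second Layer}: For $0\le\ell<m$, let
\begin{equation}\label{eq:p}
p_\ell[t]=P_\ell\big(c^{(t-T-\ell)}\big)+\big(A\,\bu[t-T]\big)_\ell .
\end{equation}
\item \textbf{Channel Packet}: Send
\[
\bx[t]=\big(c^{(t)}_0,\,c^{(t-1)}_1,\dots,c^{(t-T+1)}_{T-1},\,p_0[t],\dots,p_{m-1}[t]\big).
\]
\end{enumerate}
The packet has $T+m=n_0$ symbols, and the first $k_0$ of them are $\bs[t]$. Since $c^{(d)}$ depends only on $\bs[d],\dots,\bs[d+k_0-1]$, the encoder is causal with memory at most $n_0-1$.

\begin{prop}\label{prop:main}
If $A$ has no eigenvalue in $\K$, then the code above is feasible.
\end{prop}

Theorem~\ref{thm:linear} follows by taking $\F=\K=\F_q$ and letting $A$ be the companion matrix of an irreducible polynomial of degree $m\ge2$.

\subsection{Decoding}
We prove Proposition~\ref{prop:main}. Subtract two source streams, and move the first time at which they differ to $0$. By linearity and time invariance, it suffices to prove the following statement. Let $E\subseteq[0,T]$ be admissible, let $\bs[t]=0$ for $t<0$, and let $\bx[t]=0$ for $t\in[0,T]\setminus E$. Then $\bs[0]=0$.

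The code is systematic, so we may assume $0\in E$. For $0\le i<k_0$, put $a_i=c^{(-i)}$. The first $i$ coefficients of $a_i$ are source symbols from negative times, and the others are sent in $[0,T-1]$. Hence
\begin{equation}\label{eq:w}
a_i=X^iw_i,\qquad G\mid w_i,\qquad \operatorname{supp}w_i\subseteq E\cap[0,T-1],\qquad w_i(0)=s_i[0].
\end{equation}
The functional $P_\ell(a_i)$ appears in the packet at time $T-i+\ell$. Before time $T$ the last term of~\eqref{eq:p} is zero. Therefore
\begin{align}
P_\ell(a_i)&=0 &&\text{if }0\le\ell<\min(i,m)\text{ and }T-i+\ell\notin E,\label{eq:early}\\
P_i(a_i)+(A\bu[0])_i&=0 &&\text{if }0\le i<m\text{ and }T\notin E.\label{eq:last}
\end{align}

\subsubsection*{Burst Erasures}
Suppose $E\subseteq[0,B-1]$. Then $\deg w_i<B$, and~\eqref{eq:early} applies whenever $\max(0,i-v)\le\ell<\min(i,m)$.

First let $i\ge m$. We show that $a_i=0$.
\begin{itemize}
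\item If $i\le v$, then all of $P_0,\dots,P_{m-1}$ vanish at $a_i$. By~\eqref{eq:tri} and Lemma~\ref{lem:Q}(b), $H$ divides $a_i$, and hence $w_i$. Since $\deg w_i<B$, we get $w_i=0$.
\item If $i>v$, then $P_{i-v},\dots,P_{m-1}$ vanish at $a_i\in\cM_{k_0-i}$. Apply Lemma~\ref{lem:Q}(c) with $\ell=i-v$, for which $e=k_0-i$. It gives $a_i=0$.
\end{itemize}

Next let $i<m$. We show that $P_i(a_i)=0$.
\begin{itemize}
\item If $i\le v$, then $P_0,\dots,P_{i-1}$ vanish at $a_i$, so $P_i(a_i)=Q_i(a_i)$. This is zero because $\deg a_i<B+i$.
\item If $i>v$, then $P_{i-v},\dots,P_{i-1}$ vanish at $a_i$. By Lemma~\ref{lem:Q}(c) with $\ell=i-v$, these $v$ functionals are independent. On $\cM$ they lie in the span of $Q_0,\dots,Q_{v-1}$, so they form a basis of that span. The span contains $P_i$, and so $P_i(a_i)=0$.
\end{itemize}

Since $T\notin E$, equation~\eqref{eq:last} now reads $A\bu[0]=0$. As $0$ is not an eigenvalue of $A$, we get $\bu[0]=0$. Together with the case $i\ge m$, this gives $\bs[0]=0$.

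\subsubsection*{Isolated Erasures}
Suppose $|E|\le N$. If $|E\cap[0,T-1]|<N$, then P1 and~\eqref{eq:w} give $w_i=0$ for all $i$. We may therefore assume that $|E|=N$ and $T\notin E$.

Divisibility by $G$ imposes $N-1$ linear conditions, so some nonzero $w\in\K[X]$ with support in $E$ is a multiple of $G$. By P1 its support is all of $E$, and we normalize it so that $w(0)=1$. The multiple $w_i-s_i[0]w$ of $G$ has weight less than $N$. Hence
\[
a_i=s_i[0]\,X^iw,\qquad 0\le i<k_0 .
\]
If $s_i[0]\ne0$, then $i+\max E=\deg a_i\le T-1$. No slot in $[T-i,T]$ is then erased, and~\eqref{eq:early} gives
\begin{equation}\label{eq:all}
P_\ell(a_i)=0,\qquad 0\le\ell<\min(i,m).
\end{equation}
If $s_i[0]=0$, then $a_i=0$ and~\eqref{eq:all} holds trivially.

For $i\ge m$, equations~\eqref{eq:all} and~\eqref{eq:tri} and Lemma~\ref{lem:Q}(b) show that $H\mid a_i$. The weight of $a_i$ is at most $N$, so $a_i=0$ by P2.

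For $i<m$, equation~\eqref{eq:all} and Lemma~\ref{lem:Q}(a) give
\[
P_i(a_i)=Q_i(a_i)=y\,s_i[0],\qquad\text{where } y=Q_0(w)\in\K .
\]
The scalar $y$ depends on $E$, but it is the same for all $m$ diagonals. Thus~\eqref{eq:last} becomes
\begin{equation}\label{eq:eig}
(A+yI)\,\bu[0]=0 .
\end{equation}
Since $-y\in\K$ is not an eigenvalue of $A$, we get $\bu[0]=0$, and so $\bs[0]=0$. This completes the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:linear}. \hfill$\blacksquare$

\subsection{Example}
Let $(N,B,T)=(2,3,7)$. The MiDAS code for these parameters has rate $7/11$~\cite{bkta}, and the capacity is $6/9$. The proof above uses $\K$ only through $G$ and $H$, and here $\K=\F_3$ is enough. Take
\[
G=X-1,\qquad H=(X-1)(X^2+X+2)=X^3+X+1,\qquad A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Property P2 holds because the roots of $X^2+X+2$ have order $8$. Each diagonal consists of six source symbols $c_0,\dots,c_5$ and the parity $c_6=-(c_0+\dots+c_5)$. The greedy rule gives $P_0=Q_0=c_3-c_5-c_6$ and $P_1=Q_1=c_4-c_6$, so
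\[
p_0[t]=P_0(c^{(t-7)})+s_1[t-7],\qquad p_1[t]=P_1(c^{(t-8)})-s_0[t-7].
\]

Suppose slots $0$ and $3$ are erased. Then $w=1-X^3$ and $y=-1$. After the known terms are cancelled, the packet at time $7$ reveals $-s_0[0]+s_1[0]$ and $-s_0[0]-s_1[0]$, which determine both urgent symbols.

The coupling of the diagonals is needed here. The erasure sets $\{0,1\}$, $\{0,3\}$ and $\{0,5\}$ give $y=0,-1,1$, so every diagonal matrix $A$ over $\F_3$ fails on one of them.

\section{Binary Codes and Short Packets}\label{sec:short}
We now allow the encoder to vary periodically with time, and we drop the requirement that it be systematic.

\begin{thm}\label{thm:short}
Let $1\le N\le B<T$, let $q$ be any prime power, and let $n,k$ be positive integers with
\begin{equation}\label{eq:threshold}
\frac kn\le C\qquad\text{and}\qquad n\ \ge\ 40\big(\lceil\log_qT\rceil+1\big)\,\frac{n_0}{T-B+1}.
\end{equation}
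Then there is a feasible $(n,k)$ code over $\F_q$ whose encoder has period $n_0$. In particular, a feasible binary $(n_0,k_0)$ code exists whenever
\begin{equation}\label{eq:binary}
T-B+1\ \ge\ 40\big(\lceil\log_2T\rceil+1\big).
\end{equation}
\end{thm}

We have not optimized the constant $40$, and~\eqref{eq:binary} concerns delays of several hundred slots or more. If $B\le(1-\varepsilon)T$, the second condition in~\eqref{eq:threshold} asks only for $O(\varepsilon^{-1}\log T)$ bits per packet when $q=2$. The next theorem shows that this order cannot be lowered in general, even with nonlinear codes.

\begin{thm}\label{thm:lower}
If $2m\le N$, then every feasible code of rate $C$ satisfies $|\cX|^6\ge k_0/m$.
\end{thm}

Let $\mu$ be the least value of $\log_2|\cX|$ over all feasible codes of rate $C$, and let $g=\gcd(k_0,n_0)=\gcd(k_0,B)$.

\begin{cor}\label{cor:size}
The minimum packet size $\mu$ has the following properties.
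\begin{enumerate}
\item[(a)] We always have $\mu\ge n_0/g$. Equality holds if $T-B+1\ge40g(\lceil\log_2T\rceil+1)$.
\item[(b)] For each $T\ge2$, the equality $\mu=n_0/g$ holds for all but a fraction $O(T^{-1}\log^2T)$ of the pairs $(N,B)$.
\item[(c)] Fix $\varepsilon>0$ and let $B\le(1-\varepsilon)T$. Then $\mu\le n_0/g+O(\log T)$. If also $m\le\min(N/2,T^{1-\varepsilon})$, then $\mu=\Theta(n_0/g+\log T)$. The implied constants depend only on $\varepsilon$.
\end{enumerate}
\end{cor}
\begin{proof}
At rate $C$ we have $|\cS|^{n_0/g}=|\cX|^{k_0/g}$ with coprime exponents. Hence $|\cX|$ is an $(n_0/g)$-th power, and $\mu\ge n_0/g$. For the upper bounds in (a) and (c), apply Theorem~\ref{thm:short} with $q=2$ and $k=Cn$, where $n$ is the least multiple of $n_0/g$ that satisfies~\eqref{eq:threshold}. The logarithmic lower bound in (c) follows from Theorem~\ref{thm:lower} and $k_0\ge\varepsilon T$.

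For (b), count the pairs with a given $g$ that violate the condition in (a). Both $B$ and $k_0$ are multiples of $g$, which leaves $O(\log T)$ choices of $B$ and at most $T/g$ choices of $k_0$. Summing over $g\le T$ gives $O(T\log^2T)$ of the $T(T+1)/2$ pairs.
\end{proof}

For instance, if $N=B=(T+1)/2\ge2$, then $n_0/g=2$ but $\mu=\Theta(\log T)$.

\subsection{Code Construction}
Assume the hypotheses of Theorem~\ref{thm:short}, and put
\[
\lambda=\lceil\log_qT\rceil\ge1,\qquad \eta=5(\lambda+1),\qquad \rho=n/n_0 .
\]
Then $v\ge1$, and~\eqref{eq:threshold} says that $k\le\rho k_0$ and $\rho(v+1)\ge8\eta$. The first ingredient is a block code for every sufficiently large symbol size.

\begin{lemma}\label{lem:block}
For every integer $r\ge\eta-2$ there is an $\F_q$-linear block code with positions $0,\dots,n_0-1$ and symbols in $\F_q^r$ that has the following properties. The first $k_0$ symbols are the information symbols. Under every admissible erasure set, information symbol $j$ is determined by the unerased symbols in positions at most $T+\min(j,m-1)$.
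\end{lemma}
\begin{proof}
If $N=B$, use an MDS code over $\F_{q^r}$. Now let $N<B$.

Take $\K=\F_{q^h}$ with $h\ge\lambda$, let $\F$ be an extension of degree $2$ or $3$, and let $A=\alpha I$ with $\alpha\in\F\setminus\K$. Then
\[
p_\ell[d+T+\ell]=P_\ell(c^{(d)})+\alpha c^{(d)}_\ell ,
\]
so the code of Section~\ref{sec:constr} is the diagonal embedding of a block code of length $n_0$. Apply Proposition~\ref{prop:main} to sources that vanish off the diagonal $d=0$. It shows that information symbol $j$ is determined by position $\min(T+j,n_0-1)=T+\min(j,m-1)$.

This gives the symbol sizes $2h$ and $3h$ for all $h\ge\lambda$, and in particular every even $r\ge5\lambda+3$. For odd $r\ge5\lambda+3$, let $h'$ be the odd member of $\{\lambda,\lambda+1\}$. Then $r=2h+3h'$ with $h\ge\lambda$, and we use the two codes side by side.
\end{proof}

The second ingredient is a schedule of symbol sizes. It has large steps, but it follows the constant rate $\rho$ closely.

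\begin{lemma}\label{lem:schedule}
There is a function $F:\Z\to\Z$ with $F(t+n_0)=F(t)+n$ such that each increment $\nu(t)=F(t)-F(t-1)$ is either zero or at least $\eta-2$, and such that $\phi(t)=F(t)-\rho t$ satisfies
\begin{equation}\label{eq:phi}
\Big|\sum_{t\in J}\phi(t)\Big|\le\eta\min(|J|,v)
\end{equation}
for every interval $J$ with $|J|\le n_0$. In particular $|\phi(t)|\le\eta$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:schedule}.
\end{proof}

The code is built in three steps.
\begin{enumerate}
\item \textbf{Codewords}: At each time $d$ with $\nu(d)>0$, start a codeword of the code in Lemma~\ref{lem:block} with symbol size $\nu(d)$. Its $j$-th symbol is sent at time $d+j$. The packet at time $t$ then contains exactly $\sum_{j=0}^{n_0-1}\nu(t-j)=n$ elements of $\F_q$.
\item \textbf{Cells}: Information symbol $j$ of the codeword started at $d$ consists of $\nu(d)$ \emph{cells}, each holding one element of $\F_q$. The \emph{span} of each of these cells is the interval
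\begin{equation}\label{eq:span}
[\,d+\min(j,m-1),\ d+j\,].
\end{equation}
\item \textbf{Assignment}: Store each of the $k$ components of $\bs[t]$ in its own cell, chosen so that the span of the cell contains $t$. Unused cells hold zero.
\end{enumerate}

Suppose the assignment in the last step exists. A component of $\bs[t]$ stored in symbol $j$ of codeword $d$ has $t\le d+j$, so it arrives before or when it must be sent. The parity symbols follow all the information symbols, so the encoder is causal. By Lemma~\ref{lem:block}, the component is decoded by time $d+T+\min(j,m-1)\le t+T$. The code is therefore feasible. It remains to find an assignment of period $n_0$.

\subsection{Existence of the Assignment}
We first show that for every interval $I=[t_1,t_2]$ of length $L\le n_0$,
\begin{equation}\label{eq:count}
\Sigma(I):=\#\{\text{cells whose span is contained in }I\}\ \le\ \rho k_0L .
\end{equation}
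For $j<m$, the span~\eqref{eq:span} lies in $I$ exactly when $d\in[t_1-j,t_2-j]$. For $j=m-1+i$ with $1\le i\le v$, it lies in $I$ exactly when $d\in[t_1-m+1,t_2-m+1-i]$. The latter interval has $L-\min(i,L)$ elements.

Put $\ell=\min(L,v)$. Summing $\nu(d)=\rho+\phi(d)-\phi(d-1)$ over these intervals gives
\begin{align*}
\Sigma(I)=\rho k_0L-\rho\sum_{i=1}^v\min(i,L)
&+\sum_{t\in I}\big(\phi(t)-\phi(t-m)\big)\\
&+\sum_{i=1}^{\ell}\big(\phi(t_2-m+1-i)-\phi(t_1-m)\big).
\end{align*}
By~\eqref{eq:phi}, each of the last two sums is at most $2\eta\ell$. Since $\min(i,L)\ge i\ell/v$ for $i\le v$, we also have
\[
\rho\sum_{i=1}^v\min(i,L)\ \ge\ \frac{\rho(v+1)}{2}\,\ell\ \ge\ 4\eta\ell .
\]
This proves~\eqref{eq:count}.

Now identify times, and likewise cells, that differ by a shift of $n_0$. There are $n_0$ classes of times and $nk_0=\rho k_0n_0$ classes of cells. Call a time class and a cell class adjacent if the span of some cell in the one contains a time in the other.

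Let $U$ be a nonempty set of time classes. The times outside $U$ form maximal intervals of total length $n_0-|U|$ per period. A cell that is not adjacent to $U$ has its span inside one of these intervals. By~\eqref{eq:count}, there are at most $\rho k_0(n_0-|U|)$ classes of such cells. Hence at least $\rho k_0|U|\ge k|U|$ cell classes are adjacent to $U$.

Hall's marriage theorem, applied with $k$ copies of each time class, now assigns $k$ adjacent cell classes to each time class, with no cell class used twice. Extending this choice periodically completes the proof of Theorem~\ref{thm:short}. \hfill$\blacksquare$

\subsection{Lower Bound}
We prove Theorem~\ref{thm:lower} by sphere packing. Let $M=|\cX|$, and divide time into frames of $T+1$ slots. Call the first $k_0+2m$ slots of each frame \emph{observed}. This is possible because $2m\le N$. Every window of $T+1$ slots contains exactly $N-2m$ unobserved slots.

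Fix $J\ge1$. Let the source vary freely in frames $0,\dots,2J-1$ and be constant afterwards, and record the observed packets in frames $0,\dots,2J$. In each of the frames $0,2,\dots,2J-2$, choose $m$ observed packets and change their values. Each source stream gives rise to at least $\binom{k_0+2m}{m}^J$ distinct altered records.

Suppose two source streams give the same altered record. Their true records then differ in at most $2m$ slots of each even frame, and nowhere else. Erase these slots together with the unobserved slots of frames $0,\dots,2J$. A window meets only one even frame, so it contains at most $N$ erasures. The two channel outputs agree up to the end of frame $2J$, and feasibility forces the two streams to be equal.

The sets of altered records are therefore disjoint. Since $C(T+1)=k_0-C(m-1)\ge k_0-m$, there are at least $M^{2J(k_0-m)}$ source streams, and
\[
M^{2J(k_0-m)}\binom{k_0+2m}{m}^{J}\le M^{(2J+1)(k_0+2m)} .
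\]
Taking $J$-th roots and letting $J\to\infty$ gives $M^{6m}\ge\binom{k_0+2m}{m}\ge(k_0/m)^m$. \hfill$\blacksquare$

\subsection{Comparison}
Table~\ref{tab:compare} compares capacity-achieving codes with $n_0$ symbols per packet. Theorems~\ref{thm:linear} and~\ref{thm:short} together give a continuous range of intermediate results: at this packet length a field of size $\max\{2,T^{O(1/(T-B+1))}\}$ always suffices, after rounding up to a prime power.

\begin{table}[!htb]
\centering
\begin{tabular}{l|l|l|l}
Code & Parameters & Field size & Time-invariant\\\hline\hline
Fong et al.~\cite{fong} & all & exponential in $T$ in general & yes\\
Krishnan et al.~\cite{ksk}, Vajha et al.~\cite{vrkk} & all & $q^2$ with $q\ge T$ & yes\\
Special constructions~\cite{ksk,sde} & restricted & $O(T)$ & yes\\\hline
Theorem~\ref{thm:linear} & all & any $q\ge T$ & yes\\
Theorem~\ref{thm:short} & $T-B+1\ge40(\lceil\log_2T\rceil+1)$ & $2$ & no
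\end{tabular}
\caption{Feasible $(n_0,k_0)$ codes. Here $q$ is a prime power.}
\label{tab:compare}
\end{table}

\section{Conclusion}
We have shown that the capacity of the sliding-window channel with burst or isolated erasures is achieved, for all parameters, by an explicit convolutional code over any field with at least $T$ elements. Periodic codes reduce the field to $\F_2$ outside a narrow range of parameters, and for almost all parameters they attain the smallest possible packet size.

Two questions are not settled here. We do not know whether a binary $(n_0,k_0)$ code always exists when~\eqref{eq:binary} fails. In that range the spans~\eqref{eq:span} are too short for our assignment argument. Also, the code of Theorem~\ref{thm:linear} couples diagonals, so it does not decide whether the diagonal embedding of a scalar block code can always achieve linear field size.

\appendices
\section{Proof of Lemma~\ref{lem:nested}}\label{app:nested}
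Write $\K=\F_q$. Let $\gamma$ be a primitive element of $\F_{q^2}$, and let $\zeta=\gamma^{q-1}$, which has order $q+1\ge T$. Put $\omega_j=\gamma^{N-2}\zeta^j$. Since $\gamma^q=\gamma\zeta$ and $\zeta^q=\zeta^{-1}$, we have $\omega_j^q=\omega_{N-2-j}$. Hence
\[
G=\prod_{j=0}^{N-2}(X-\omega_j),\qquad H=(X-1)^{m-2}\prod_{j=-1}^{N-1}(X-\omega_j)
\]
have coefficients in $\F_q$. Their degrees are $N-1$ and $B$, and clearly $G\mid H$ and $H(0)\ne0$.

Suppose $c=\sum_{i<T}c_iX^i$ vanishes at $\omega_j$ for $r$ consecutive values of $j$. Then $\sum_i c_i\gamma^{(N-2)i}(\zeta^i)^j=0$ for those $j$. The elements $\zeta^i$, $0\le i<T$, are distinct and nonzero. By the Vandermonde determinant, $c$ is zero or has weight at least $r+1$. Taking $r=N-1$ gives P1, and taking $r=N+1$ gives P2.

\section{Proof of Lemma~\ref{lem:Q}}\label{app:Q}
For (a), write $w=fH+h$ with $\deg h<B$. Then $X^iw=X^ifH+X^ih$, and the quotient of $X^ih$ by $H$ has degree less than $i$. Hence $Q_i(X^iw)=f(0)=Q_0(w)$.

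For (b), write $c=fH+h$ with $\deg h<B$. By hypothesis $X^m$ divides $f$ and $c$, so it divides $h$. Also $G$ divides $h$. The polynomials $X^m$ and $G$ are coprime and their product has degree $B$, so $h=0$.

For (c), if $v=0$ we take $P_\ell=Q_\ell$. Otherwise we choose $P_{m-1},\dots,P_0$ in that order. Suppose $P_{\ell+1},\dots,P_{m-1}$ have been chosen, and let $e=\min(v,m-\ell)\ge1$.

The $e-1$ functionals $P_{\ell+1},\dots,P_{\ell+e-1}$ are independent on $\cM_e$. For $e=1$ there is nothing to prove. For $e>1$, the previous step shows that they are independent on $\cM_{e-1}$ or on $\cM_e$. Their common kernel in $\cM_e$ is therefore spanned by one polynomial $\xi\ne0$.

We claim that $Q_j(\xi)\ne0$ for some $j\le\ell$. Otherwise, the triangular form of $P_{\ell+1},\dots,P_{\ell+e-1}$ gives $Q_j(\xi)=0$ for all $j<\ell+e$. Now $\ell+e\ge\min(v,m)$, and $Q_j$ vanishes on $\cM$ for $j\ge v$. Thus $Q_j(\xi)=0$ for all $j<m$. As $\xi\in\cM_v$ is divisible by $X^m$, part (b) gives $H\mid\xi$. But $\xi=X^{k_0-e}\xi'$ with
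\[
\deg\xi'\le T-1-k_0+e=N-2+e\le B-1 .
\]
Since $H(0)\neq0$, this forces $\xi=0$, a contradiction.

If $Q_\ell(\xi)\ne0$, set $P_\ell=Q_\ell$. Otherwise set $P_\ell=Q_\ell+Q_j$, where $j<\ell$ is least with $Q_j(\xi)\ne0$. In both cases $P_\ell(\xi)\ne0$, so $P_\ell,\dots,P_{\ell+e-1}$ are independent on $\cM_e$.

\section{Proof of Lemma~\ref{lem:schedule}}\label{app:schedule}
We approximate the line $\rho t$ by a staircase, and round its heights by the standard error-feedback rule.

Let $b=\lceil(\eta-1)/\rho\rceil$. Then $\rho b\ge\eta-1$ and $\rho(b-1)<\eta-1$. From $\rho(v+1)\ge8\eta$ we get $8(b-1)<v+1$, so
\begin{equation}\label{eq:b}
b-1\le v/8 .
\end{equation}
In particular $b\le n_0$. Partition $[0,n_0-1]$ into consecutive intervals $I_1,\dots,I_p$, called pieces, with lengths in $[b,2b-1]$. Let $z_i$ be the midpoint of $I_i$.

Starting from $D_0=0$, define
\[
F_i=\begin{cases}\lfloor\rho z_i\rfloor&\text{if }D_{i-1}\ge0,\\ \lceil\rho z_i\rceil&\text{if }D_{i-1}<0,\end{cases}
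\qquad D_i=D_{i-1}+|I_i|\,(F_i-\rho z_i).
\]
By induction $|D_i|\le2b-1$ for all $i$. Set $F=F_i$ on $I_i$, and extend $F$ and the partition to $\Z$ by $F(t+n_0)=F(t)+n$. Since $\rho n_0=n$, the function $\phi$ has period $n_0$.

Midpoints of consecutive pieces are at least $b$ apart. The increment of $F$ between them is thus an integer greater than $\rho b-2\ge\eta-3$, so it is at least $\eta-2$. Within a piece the increment is zero.

Every point is within $b-1$ of the midpoint of its piece, so $|\phi(t)|<\rho(b-1)+1<\eta$. This bounds the sum in~\eqref{eq:phi} by $\eta|J|$.

It remains to bound that sum by $\eta v$. The interval $J$ consists of a run of complete pieces and at most two incomplete pieces. The incomplete pieces have at most $4(b-1)$ points in total, so by~\eqref{eq:b} they contribute at most $\eta v/2$ in absolute value.

The sum of $\phi$ over $I_i$ is $D_i-D_{i-1}$. Since $|J|\le n_0$, the complete pieces contribute either $D_j-D_i$ or $D_p-D_i+D_j$ for some $i,j$. In absolute value this is at most
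\[
3(2b-1)\le\tfrac34v+3\le\eta v/2 ,
\]
where we used~\eqref{eq:b}, $v\ge1$ and $\eta\ge10$. This proves~\eqref{eq:phi}.

\end{document}
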